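\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{LemA}{Lemma A1}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\inn}{{\rm in}}
\title{\bf Sharp-interface limit of modified level-set equations coupled with the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent The level-set method for two-phase flow spreads the density jump, the viscosity jump and the surface tension over a band of width $\ep$, and controls the gradient of the level-set function by a nonlinear source term. We analyse the resulting coupled system as $\ep\to0$. The first main result concerns source terms of reinitialization type, including the case of no source term. For arbitrary positive densities and viscosities, in two and three dimensions, and for well-prepared periodic data, the system has a smooth solution for as long as the sharp-interface problem has one. The velocity, the interface, its normal and its curvature converge at first order in $\ep$, and the gradient stays under control. The second main result concerns the source term built from the normal strain, which preserves the gradient exactly on the interface. For large viscosity ratios it makes a flat interface at rest linearly unstable, with a growth rate of order at least $1/\ep$.
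\end{abstract}

\section{Introduction}

Two immiscible incompressible fluids fill open subsets $\Omega^\pm(t)$ of the torus $\Omega=\R^d/\mathbb Z^d$, $d\in\{2,3\}$, and are separated by a closed hypersurface $\Sigma(t)$. Let $\nu$ be the unit normal pointing into $\Omega^+(t)$, let $\kappa=-\nabla_\Sigma\cdot\nu$, and write $[u]=u^+-u^-$ for jumps. With densities $\rho^\pm>0$, viscosities $\mu^\pm>0$, surface tension $\sigma>0$ and a body force $f$, the motion is governed by
\begin{equation}\label{sharp}
\left\{\begin{array}{ll}
\rho^\pm(\p_tv+v\cdot\nabla v-f)=\nabla\cdot\T,\quad\nabla\cdot v=0&\mbox{in }\Omega^\pm(t),\smallskip\\
{}[v]=0,\quad-[\T\nu]=\sigma\kappa\nu,\quad V_\Sigma=v\cdot\nu&\mbox{on }\Sigma(t).
\end{array}\right.
\end{equation}
Here $\T=2\mu^\pm Dv-pI$, $Dv$ is the symmetric part of $\nabla v=(\p_jv_i)$, and $V_\Sigma$ is the normal speed. The local theory of such problems is presented in \cite{PS}.

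The level-set method of \cite{SSO,CHMO}, which uses the continuum surface force of \cite{BKZ}, does not solve \eqref{sharp}. It represents the interface as the zero level-set of a function $\phi$, takes a smoothed Heaviside function $H_\ep(r)=H(r/\ep)$, and solves
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho(H_\ep(\phi))(\p_tv+v\cdot\nabla v-f)=\nabla\cdot\big(2\mu(H_\ep(\phi))Dv\big)-\nabla p+\sigma\kappa(\phi)\nabla H_\ep(\phi),\smallskip\\
\nabla\cdot v=0
\end{array}\right.
\end{equation}
on all of $\Omega$. The functions $\rho,\mu$ interpolate between the two fluids, $\nu(\phi)=\nabla\phi/|\nabla\phi|$, and $\kappa(\phi)=-\nabla\cdot\nu(\phi)$.

If $\phi$ is simply transported by $v$, then $|\nabla\phi|$ drifts away from $1$, and the thickness of the smoothing band changes with it. Two kinds of source terms are used against this. The first is of \emph{reinitialization type}:
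\begin{equation}\label{LS}
\p_t\phi+v\cdot\nabla\phi=S(\phi)(1-|\nabla\phi|).
\end{equation}
The choice $S\equiv0$ is plain transport. With a smoothed sign function $S$, the equation describes rapidly alternating transport and reinitialization steps \cite{HN}; see also \cite{VSC}. With $S(r)=\beta r$ it is, after replacing $\phi$ by $\beta\phi$, the modification proposed by Bothe, Fricke and Soga \cite[Section 2.3]{BFS}. The second is of \emph{strain type}:
\begin{equation}\label{strain}
\p_t\phi+v\cdot\nabla\phi=\phi\,\langle(\nabla v)\nu(\phi),\nu(\phi)\rangle.
\end{equation}
It goes back to Roisman and keeps $|\nabla\phi|$ constant along trajectories on the interface \cite{F,H,BFS}.

For a given smooth velocity these equations are well understood \cite{H,HN,BFS}, as is the related velocity extension method \cite{BS}. The coupling with the Navier--Stokes equations is left as an open problem in \cite{BFS}. The coupling changes the situation, because a source term leaves the zero level-set in place but moves its neighbours, and \eqref{NS} depends on every level-set in the band $|\phi|<\ep$. The source term therefore acts on the flow, and the energy identity of plain transport is lost. To justify the method one needs the following statements for small $\ep$:
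\begin{enumerate}
\item[(i)] the coupled system has a smooth solution for as long as \eqref{sharp} has one;
\item[(ii)] the velocity and the zero level-set, with its normal and curvature, converge to those of \eqref{sharp};
\item[(iii)] the source term still controls $|\nabla\phi|$, uniformly in $\ep$.
\end{enumerate}

We prove (i)--(iii) for \eqref{NS}, \eqref{LS}, with errors of order $\ep$ and no restriction on the ratios of the densities and viscosities (Theorem \ref{main}). We also show that \eqref{NS}, \eqref{strain} behaves quite differently: for large viscosity ratios, its linearization at a flat interface at rest has solutions growing like $e^{ct/\ep}$ (Theorem \ref{inst}).

The convergence proof follows the scheme of \cite{dMS,ABC}, in which an approximate solution of high order is combined with a linear stability estimate. Since \eqref{LS} contains no diffusion, the spectral estimates of those papers have no counterpart here. Instead we use that \eqref{LS} moves each level-set on its own and pushes it away from the interface, so that the source term has a good sign in the linearized surface energy. The main obstacle is a term of size $\ep^{-1/2}$ caused by the viscosity jump. We cancel it by a divergence-free corrector whose normal component is small across the whole band. Correcting the velocity for a displaced viscosity jump is an idea of Fischer and Hensel \cite{FH} for sharp interfaces; the corrector for a band is constructed differently. The instability is obtained from the sign of the trace of a non-selfadjoint operator.

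We end with the closest earlier results. A related level-set model for membranes is analysed at fixed smoothing width in \cite{CMM}. Tong \cite{T} proves convergence of a regularized immersed boundary problem in planar Stokes flow with one viscosity. For the Navier--Stokes/Allen--Cahn model with equal densities, convergence to \eqref{sharp} is known for mobility $\ep^{1/2}$ in two dimensions \cite{AFeM}, and for mobility $\ep^\beta$, $0<\beta<2$, and equal viscosities, with best rate $\ep^{2/3}$ \cite{AFiM}. Different viscosities in three dimensions are treated in \cite{AFLM} for constant mobility, which leads to a different limit problem. These phase-field results depend on the diffusion of the order parameter. We know of no earlier convergence theorem for \eqref{NS}, even for $S\equiv0$.

As in \cite{dMS,ABC,AFeM,AFLM}, our convergence theorem needs well-prepared data. The function $S$ does not depend on $\ep$, and we do not treat walls or spatial discretization. Theorem \ref{inst} is a statement about the linearized system.

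\section{Convergence for source terms of reinitialization type}

We make the following hypotheses.
\begin{itemize}
\item[(H1)] $H\in C^\infty(\R)$ equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, and $\delta:=H'$ satisfies $r\delta'(r)\le0$. The functions $\rho,\mu\in C^\infty([0,1])$ are positive, with values $\rho^-,\mu^-$ at $0$ and $\rho^+,\mu^+$ at $1$.
\item[(H2)] $S\in C^\infty(\R)$, $S'$ is bounded, and $rS(r)\ge0$.
\item[(H3)] $f$ is smooth, and $(v,p,\Sigma)$ solves \eqref{sharp} on $[0,T]$. The $\Sigma(t)$ form a smooth family of embedded hypersurfaces, and $v^\pm,p^\pm$ are smooth up to $\Sigma(t)$ and up to $t=0,T$.
\end{itemize}
Put $\delta_\ep=H_\ep'$, $\Lambda=S'(0)$ and $\Sigma_0=\Sigma(0)$. For $s\in\Sigma_0$ let $X(t,s)\in\Sigma(t)$ be the trajectory of $v$ starting at $s$, and let $\nu(t,s)$ be the normal there. The normal strain $\alpha(t,s)=\langle(\nabla v)\nu,\nu\rangle=-\nabla_\Sigma\cdot v$ is the same on both sides. Define $\gamma(t,s)>0$ by
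\begin{equation}\label{gamma}
\p_t\gamma=\Lambda\gamma(1-\gamma)-\alpha\gamma,\qquad\gamma(0,\cdot)=1.
\end{equation}

System \eqref{NS} involves $\phi$ only where $|\phi|\le\ep$, and $|\phi|$ does not decrease along the characteristics of \eqref{LS}. So, as in narrow band computations, we impose \eqref{LS} only near the interface. A \emph{smooth solution} is a smooth triple $(v_\ep,p_\ep,\phi_\ep)$ on $[0,T]\times\Omega$ that satisfies \eqref{NS} everywhere, and satisfies $\nabla\phi_\ep\ne0$ and \eqref{LS} on the band $\{|\phi_\ep|\le2\ep\}$.

\begin{Thm}\label{main}
Assume (H1)--(H3) and let $k\in\mathbb N$. There are an integer $n$, constants $M_*,C,\ep_0>0$ and smooth data $(\bar v^0_\ep,\bar\phi^0_\ep)$ with $\nabla\cdot\bar v_\ep^0=0$ such that the following holds for $0<\ep\le\ep_0$. For all smooth $(v^0,\phi^0)$ with $\nabla\cdot v^0=0$ and
$$\|v^0-\bar v^0_\ep\|_{H^n}+\|\phi^0-\bar\phi^0_\ep\|_{H^{n+1}}\le\ep^{M_*},$$
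the system \eqref{NS}, \eqref{LS} has a smooth solution on $[0,T]$ with these initial data. The velocity, the band and the values of $\phi_\ep$ on it are unique. For every $t\in[0,T]$:
\begin{enumerate}
\item[(a)] $\|v_\ep-v\|_{L^\infty}\le C\ep$ and $\|\nabla(v_\ep-v)\|_{L^2}\le C\ep^{1/2}$;
\item[(b)] $\{\phi_\ep(t,\cdot)=0\}=\{X(t,s)+h_\ep(t,s)\nu(t,s)\,|\,s\in\Sigma_0\}$ with $\|h_\ep(t,\cdot)\|_{C^k}\le C\ep$;
\item[(c)] $\big||\nabla\phi_\ep(t,x)|-\gamma(t,s)\big|\le C\ep$ on the band, where $X(t,s)$ is the point of $\Sigma(t)$ nearest to $x$.
\end{enumerate}
\end{Thm}

\noindent{\bf Remarks.} (1) By (b) with $k=2$, the normal and the curvature converge uniformly at first order.

(2) If $\Lambda>\alpha_*:=\sup|\alpha|$, then \eqref{gamma} and (c) give $||\nabla\phi_\ep|-1|\le\alpha_*/\Lambda+C\ep$ on the band. This extends the gradient bound of \cite[Section 2.3]{BFS} to the coupled system.

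(3) The order $\ep$ in (a) is optimal whenever $[\nabla v]\not\equiv0$. The proof gives $|\nabla^2v_\ep|\le C/\ep$. Comparing second differences of $v_\ep$ and $v$ across the interface, with step a small multiple of $\ep$, yields $\|v_\ep-v\|_{L^\infty}\ge c\ep$.

(4) Suppose that the motion starts from a round drop at rest, with $v=0$ and $f=0$ on an initial time interval. Then no preparation is needed: one can take $\bar v_\ep^0=0$, and $\bar\phi_\ep^0$ equal to the signed distance near $\Sigma_0$. This is checked in Subsection 2.2.

\subsection{Coordinates and a lifting lemma}

Fix a small $r_0>0$ and $a\in C^\infty(\Omega)$ that equals the signed distance from $\Sigma_0$ in the $r_0$-neighborhood of $\Sigma_0$, with $\pm a\ge r_0$ in the rest of $\Omega^\pm(0)$. In this neighborhood we use coordinates $y=(s,a)$, $s\in\Sigma_0$. Let $\chi(a)$ be a cut-off supported in $|a|<r_0$ and equal to $1$ for $|a|\le r_0/2$. Put $\ell=e^{\Lambda t}/\gamma$, so that
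\begin{equation}\label{ell}
\p_t\ell=\alpha\ell+\Lambda e^{\Lambda t},\qquad\ell(0,\cdot)=1.
\end{equation}
By the isotopy extension theorem there is a smooth family of diffeomorphisms $\Theta^\circ(t,\cdot)$ of $\Omega$, starting from the identity, with $\Theta^\circ=X+a\ell\nu$ for $|a|\le r_0$.

Let $\Theta(t,\cdot)$ be any smooth family of diffeomorphisms. We write $\hat a=a\circ\Theta^{-1}$ and call the level-sets of $\hat a$ \emph{leaves}. Let $j$ be the Jacobian of $(s,a)\mapsto\Theta$ with respect to the product measure, and let $\Delta_s$ be the Laplacian of $\Sigma_0$. Given $\ep\ge0$, a field $A(t,s,a)$ tangent to $\Sigma_0$ and a function $g(t,s)$, set
\begin{equation}\label{lift}
\begin{gathered}
\omega=\sqrt{a^2+\ep^2},\qquad\tilde g=e^{\omega^2\Delta_s}g,\qquad Z=\chi\tilde gA,\\
Y\circ\Theta=j^{-1}\big(\nabla_s\Theta\,\p_aZ-\p_a\Theta\,\nabla_s\cdot Z\big),\qquad\xi\circ\Theta=\chi j^{-1}\nabla_s\Theta\,\p_a^2A.
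\end{gathered}
\end{equation}
For $\ep=0$ we use these formulas on $a>0$ only.

\begin{Lemma}\label{Llift}
Suppose that $\Theta,\Theta^{-1}$ are bounded in $W^{2,\infty}$ and $\p_t\Theta$ is bounded in $W^{1,\infty}$. Suppose also that $|\nabla_s^i\p_t^lA|\le C\omega$ and $|\nabla_s^i\p_t^l\p_aA|\le C$ for $i\le2$, $l\le1$. Then $\nabla\cdot Y=0$. Moreover, with $\|\cdot\|$ the $L^2$-norm on a leaf, we have uniformly in $a$ and $\ep$
\begin{gather*}
\|Y\|+\|\tilde g\|\le C\|g\|_{L^2},\qquad\|\p_t(Y\circ\Theta)\|\le C(\|g\|_{L^2}+\|\p_tg\|_{L^2}),\\
\|\nabla Y-\tilde g\,\xi\otimes\nabla\hat a\|+\|\nabla(Y\cdot\nabla\hat a)\|+\|\nabla_s\tilde g\|+\omega^{-1}\|\tilde g-g\|\le C\|g\|_{H^1}.
\end{gather*}
\end{Lemma}

\begin{proof}
The field $Y$ is the Piola transform of $(\p_aZ,-\nabla_s\cdot Z)$, which is divergence-free. Also $(Y\cdot\nabla\hat a)\circ\Theta=-j^{-1}\nabla_s\cdot Z$. Expanding $g$ in eigenfunctions of $\Delta_s$, we find
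\begin{gather*}
\|\tilde g\|+\omega\|\tilde g\|_{H^1}+\omega\|\p_a\tilde g\|\le C\|g\|_{L^2},\\
\|\tilde g\|_{H^1}+\|\p_a\tilde g\|+\omega\big(\|\tilde g\|_{H^2}+\|\p_a\tilde g\|_{H^1}+\|\p_a^2\tilde g\|\big)+\omega^{-1}\|\tilde g-g\|\le C\|g\|_{H^1}.
\end{gather*}
The first line bounds the first derivatives of $Z$ in $(s,a)$, and applied to $\p_tg$ it bounds their time derivatives. The second line bounds all second derivatives of $Z$ in $(s,a)$, except for the term $\chi\tilde g\,\p_a^2A$ in $\p_a^2Z$. That term produces $\tilde g\,\xi\otimes\nabla\hat a$.
\end{proof}

\subsection{Approximate solutions of arbitrary order}

Define $c(t,a)$ by $\p_tc=S(c)$, $c(0,a)=a$. Then $|c|\ge|a|$, $\p_ac>0$ and $\p_ac(t,0)=e^{\Lambda t}$. We look for a solution in the form
$$\Theta=\Theta^\circ+\chi\eta\nu,\qquad\phi\circ\Theta=c,\qquad v\circ\Theta=V,\qquad p\circ\Theta=Q,$$
with unknown $U=(V,Q,\eta)$. Put $J=\det\nabla\Theta$, $\cN=(\cof\nabla\Theta)\nabla a$, $\hat\nu=\cN/|\cN|$ and $m=\p_aH_\ep(c)$. Let $\T$ now denote the pulled-back stress of \eqref{NS}, and $\kappa$ the curvature of the leaves. Up to the factors $J$, $J$ and $-1/|\nabla\phi|$, the residuals of \eqref{NS} and \eqref{LS} are
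\begin{align*}
\cF_1&=\rho(H_\ep(c))J\big(\p_tV+\nabla V(\nabla\Theta)^{-1}(V-\p_t\Theta)-f\circ\Theta\big)-\nabla\cdot(\T\cof\nabla\Theta)-\sigma m\kappa\cN,\\
\cF_2&=\cof\nabla\Theta:\nabla V=\nabla\cdot\big((\cof\nabla\Theta)^{\sf T}V\big),\\
\cF_3&=(\p_t\Theta-V)\cdot\hat\nu-S(c).
\end{align*}
We consider $\cF_3$ for $|a|\le3\ep$ only. Note that $\cN$ and $\kappa$ contain no $a$-derivatives of $\Theta$.

Let $\cC$ be the set of families $F=F_\ep(t,y)$, defined for small $\ep>0$ and smooth in $(t,y)$, with two properties.
\begin{itemize}
\item On $\{\pm a\ge4\ep\}$, $F$ agrees with a function $F^\pm(t,y,\ep)$ that is smooth on $[0,T]\times\Omega$ up to $\ep=0$.
\item $F^\inn(t,s,z,\ep):=F_\ep(t,s,\ep z)$, $|z|\le5$, is smooth up to $\ep=0$.
\end{itemize}
A subscript $0$ denotes the value at $\ep=0$, with $F_0^\pm$ restricted to $\overline{\Omega^\pm(0)}$. Put
$$\cC^1=\{F\in\cC\,|\,\nabla F\in\cC\},\qquad\cC^{-1}=\{F\,|\,\ep F\in\cC,\ (\ep F)^\pm_0=0\}.$$
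Then $\nabla\cC\subset\cC^{-1}$ and $m\in\cC^{-1}$. The classes $\cC$ and $\cC^1$ are stable under $\p_t$, $\nabla_s$ and composition with smooth functions.

The \emph{symbol} of $F$ in $\cC^1$, $\cC$ or $\cC^{-1}$ consists of the outer parts $F_0^\pm$ and an inner part, which is $(\p_aF)_0^\inn$, $F_0^\inn$ or $(\ep F)_0^\inn$, respectively. Finally, $\cC^1_{\rm loc}$ consists of the $F$ for which $F^\inn$ and $(\p_aF)^\inn$ are smooth up to $\ep=0$ on $|z|\le3$. Its symbol is the pair $F_0^\inn$, $(\p_aF)_0^\inn$, of which the first does not depend on $z$. We use two facts.
\begin{itemize}
\item[(S1)] An element of one of these classes with zero symbol is $\ep$ times an element of the same class.
\item[(S2)] Smooth outer and inner parts form a symbol in $\cC$ if the inner part equals $F_0^\pm|_{\Sigma_0}$ for $\pm z\ge4$. They form a symbol in $\cC^1$ if $F_0^+=F_0^-$ on $\Sigma_0$ and the inner part equals $\p_aF_0^\pm|_{\Sigma_0}$ for $\pm z\ge4$.
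\end{itemize}
Fact (S1) is Taylor's formula in $\ep$. For (S2), extend $F_0^\pm$ smoothly and take $H_\ep(a)F_0^++(1-H_\ep(a))F_0^-$. Its inner part differs from the desired one by a function $K(t,s,z)$ supported in $|z|\le4$. Add $K(t,s,a/\ep)$ in the case of $\cC$, and $\ep\chi\int_{-\infty}^{a/\ep}K\,dz$ in the case of $\cC^1$.

\begin{Prop}\label{approx}
Let $\cY=\cC^{-1}\times\cC\times\cC^1_{\rm loc}$. For every $N\ge1$ there is $U\in\cC^1\times\cC\times\ep\cC^1$ with $V_0^\pm=v^\pm\circ\Theta^\circ$ and $\cF(U)\in\ep^N\cY$.
\end{Prop}

\begin{proof}
{\bf Step 1: the equations for the symbol.} For $U\in\cC^1\times\cC\times\cC^1$ with $\eta$ small in $C^1$ we have $\cF(U)\in\cY$, and the symbol of $\cF(U)$ depends only on that of $U$. Let $W,q,\Xi$ be the inner parts of $\p_aV,Q,\p_a\Theta$. The symbol of $\cF(U)$ vanishes if and only if the outer parts solve the pulled-back Navier--Stokes equations and
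\begin{gather}
\p_z\big(\T\cN+\sigma H(e^{\Lambda t}z)\kappa\cN\big)=0,\qquad\cof\nabla\Theta:\nabla V=0,\label{in1}\\
(\p_t\Theta-V)\cdot\hat\nu=0,\qquad(\p_t\Xi-W)\cdot\hat\nu+(\p_t\Theta-V)\cdot\p_a\hat\nu=\Lambda e^{\Lambda t}.\label{in2}
\end{gather}
Here $V,\Theta,\cN,\kappa$ and their $(t,s)$-derivatives are traces on $\Sigma_0$ and do not depend on $z$, and \eqref{in2} is required for $|z|\le3$. When $\Theta$, $\Xi$ and the trace of $V$ are given, the map
\begin{equation}\label{alg}
(W,q)\mapsto(\T\cN,\ \cof\nabla\Theta:\nabla V)
\end{equation}
is an affine bijection. Indeed, its linear part is
$$|\cN|\Big(\frac{\mu}{\Xi\cdot\hat\nu}\big(W+(W\cdot\hat\nu)\hat\nu\big)-q\hat\nu,\ W\cdot\hat\nu\Big).$$

{\bf Step 2: $N=1$.} Take $\eta=0$, so that $\Xi=\ell\nu$, and take the outer parts from (H3). Use \eqref{alg} to define $(W,q)$ by the second equation in \eqref{in1} and
$$\T\cN=(\T\cN)^--\sigma H(e^{\Lambda t}z)\kappa\cN.$$
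By the jump condition in \eqref{sharp} and the injectivity of \eqref{alg}, $(W,q)$ equals the trace of $(\p_aV_0^\pm,Q_0^\pm)$ for $\pm z\ge1$. The divergence equation gives $W\cdot\nu=\alpha\ell$. Hence \eqref{in2} follows from $\p_tX=v$ and \eqref{ell}. Now (S2) and (S1) give $U$.

{\bf Step 3: from $N$ to $N+1$.} Let $\cF(U)=\ep^NG$, where $U$ has the symbol of Step 2. For $U'\in\cC^1\times\cC\times\cC^1$, Taylor's formula gives
$$\cF(U+\ep^NU')\in\ep^N\big(G+\cF'(U)U'\big)+\ep^{2N}\cY.$$
By (S1) and (S2), it suffices to solve the linearization of the equations of Step 1, with data given by the symbol of $-G$ and with the matching conditions of (S2). We mark the linearized quantities by primes.

We take both outer parts of $\eta'$ equal to $\chi h(t,s)$. Integration of the first linearized equation in \eqref{in1} over $z$ prescribes $[(\T\cN)']+\sigma(\kappa\cN)'$. Together with the outer equations, the continuity of $V'$ and the first equation in \eqref{in2}, this is the linearization of \eqref{sharp}. Following \cite{Al}, substitute
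$$w\circ\Theta^\circ=V'-\chi^2h\,(\nabla v\circ\Theta^\circ)\nu,\qquad\pi\circ\Theta^\circ=Q'-\chi^2h\,(\nabla p\circ\Theta^\circ)\cdot\nu.$$
The system then takes the form \eqref{A1} of Appendix 1. There $\jmath=-[\nabla v]\nu$, which is tangential. The divergence data have total integral zero, because $\int_\Omega\cF_2=0$ for every $\ep$. Lemma A1 provides a smooth solution.

Let $\Psi$ be the inner part of $\p_a\eta'$, so that $\Xi'=\Psi\nu$. The linearized divergence equation expresses $W'\cdot\nu$ as a smooth multiple of $\Psi$ plus known terms. In the solution of Step 2 we have $\p_t\Theta-V=0$ on $\Sigma_0$. The linearization of the second equation in \eqref{in2} therefore reads $\p_t\Psi-W'\cdot\nu=\mbox{known terms}$. This is a linear ODE for $\Psi$ with parameters $(s,z)$. Solve it for $|z|\le3$ with $\Psi(0)=0$, and extend $\Psi$ smoothly so that it vanishes for $|z|\ge4$.

Finally, integrate the first linearized equation in \eqref{in1} from $z=-4$, starting at the outer value. Determine $(W',q')$ from the result and the divergence equation by \eqref{alg}. The injectivity of \eqref{alg} and the jump condition give the matching for $\pm z\ge4$.
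\end{proof}

In the situation of Remark (4), let $\eta$ be $c-ae^{\Lambda t}$ times a cut-off in $a/\ep$, let $V=0$, and let $Q$ be the pull-back of $p^-+\sigma\int_{-\infty}^a\kappa\,\delta_\ep\,da$. For small $t$ this is an exact solution, with $\phi=a$ in the band, and it has the symbol of Step 2. We use it in Step 2 for small $t$, by means of a cut-off in time. Then $G$ vanishes for small $t$, and all corrections in Step 3 can be taken to vanish there too.

Fix an integer $n\ge k+5$ and a large $N$. From now on, $C$ and $c$ in estimates are positive constants independent of $\ep$, and $M$ is an exponent that depends on $n$ but \emph{not on $N$}. Put
$$\bar v=V\circ\Theta^{-1},\qquad\bar\phi=c(t,\hat a),\qquad\dot\Theta=\p_t\Theta\circ\Theta^{-1}.$$
Since $\Theta-\Theta^\circ\in\ep\cC^1$, we have $\nabla\Theta\in\cC^1$, and the following properties hold.
\begin{itemize}
\item Derivatives of order $i$ of $\bar v,\bar\phi,\Theta,\Theta^{-1}$ are $O(\ep^{-i})$. The functions $\bar v,\p_t\bar v,\nabla\bar v,\nabla\bar\phi,\nabla^2\bar\phi$ are bounded, and $\Theta$ satisfies the hypotheses of Lemma \ref{Llift}.
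\item On the support of $\chi(\hat a)$, $|\nabla\bar\phi|$ is bounded below and $\nabla\kappa(\bar\phi)$ is bounded. The $(t,s)$-derivatives of $\nabla\bar v\circ\Theta$ up to order three are bounded there.
\item $|\bar v-\dot\Theta|\le C\ep$ for $|\hat a|\le3\ep$.
\end{itemize}
We subtract $\nabla\Delta^{-1}\nabla\cdot\bar v$ from $\bar v$. This term is $O(\ep^{N-M})$ in $C^{n+2}$, so the properties persist for the orders used below, and now $\nabla\cdot\bar v=0$. Let $R_1$ be the residual in the momentum equation. Let $R_3$ be the residual in \eqref{LS}, multiplied by a cut-off in $\bar\phi/\ep$ that equals $1$ for $|\bar\phi|\le\frac52\ep$ and $0$ for $|\bar\phi|\ge3\ep$. Then
\begin{equation}\label{res}
\|R_1\|_{H^{n-1}}+\|R_3\|_{H^{n+1}}\le C\ep^{N-M}.
\end{equation}

\subsection{A linear estimate that is uniform in $\ep$}

Write $\bar\delta=\delta_\ep(\bar\phi)$, $\bar\nu=\nu(\bar\phi)$ and $P=I-\bar\nu\otimes\bar\nu$. Let $\bar\rho,\bar\rho',\bar\mu,\bar\mu'$ be the values of $\rho,\rho',\mu,\mu'$ at $H_\ep(\bar\phi)$. Put
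$$\|u\|_\delta^2=\int\bar\delta|u|^2,\qquad b(\psi,u)=\sigma\int\frac{\bar\delta}{|\nabla\bar\phi|}P\nabla\psi\cdot\nabla u,\qquad\|\psi\|_*^2=\|\psi\|_{H^1}^2+b(\psi,\psi).$$
The trace theorem on the leaves gives $\|u\|_\delta\le C\|u\|_{H^1}$. Also $\|\psi\|_*\le C\ep^{-1/2}\|\psi\|_{H^1}$ and $P\nabla\bar\delta=0$.

The variation of $\kappa(\phi)$ in the direction $\psi$ is $-\nabla\cdot(P\nabla\psi/|\nabla\bar\phi|)$. The linearization of \eqref{NS}, \eqref{LS} therefore has the form $\nabla\cdot w=0$ and
\begin{gather}
\begin{split}
\int\bar\rho(\p_tw+\bar v\cdot\nabla w+w\cdot\nabla\bar v)\cdot\zeta&+2\int(\bar\mu Dw+\bar\mu'\bar\delta\psi D\bar v):D\zeta\\
&=b(\psi,\zeta\cdot\nabla\bar\phi)+\int\bar\delta\psi\,\bar G\cdot\zeta+\langle F,\zeta\rangle,
\end{split}\label{L1}\\
\p_t\psi+B\cdot\nabla\psi+w\cdot\nabla\bar\phi=c_0\psi+r,\label{L2}
\end{gather}
for all divergence-free $\zeta$. Here $F$ and $r$ are sources, and
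$$\bar G=-\bar\rho'(\p_t\bar v+\bar v\cdot\nabla\bar v-f)-\sigma\nabla\kappa(\bar\phi),\qquad c_0=\chi(\hat a)S'(\bar\phi)(1-|\nabla\bar\phi|).$$
The transport field is $\bar B=\bar v+\chi(\hat a)S(\bar\phi)\bar\nu$, but we allow any smooth $B$ with
\begin{equation}\label{B}
\|B-\bar B\|_{W^{1,\infty}}\le\ep^2.
\end{equation}
The function $\bar G$ is bounded on the support of $\bar\delta$, and $B,c_0$ are bounded in $W^{1,\infty}$.

\begin{Prop}\label{lin}
There is a time-dependent quadratic form $E(w,\psi)$, independent of $B$ and equivalent to $\|w\|_{L^2}^2+\|\psi\|_*^2$ uniformly in $\ep$, such that smooth solutions of \eqref{L1}--\eqref{B} satisfy
$$\frac{d}{dt}E+c\ep\|w\|_{H^1}^2\le CE+C\|F\|_{H^{-1}}^2+C\|r\|_*^2.$$
\end{Prop}

\begin{proof}
{\bf Step 1: the corrector.} Let $g(t,s)=\int m\,\psi\circ\Theta\,da$ be the average of $\psi$ across the band. Since $0\le m\le C\bar\delta\circ\Theta$ and $\int m\,da=1$, we have $\|g\|_{H^1}\le C\|\psi\|_*$.

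Put $\tau=P(D\bar v)\bar\nu$. Define $A$ by requiring that $A=0$ for $a\le-\ep$ and that the field $\xi$ in \eqref{lift} satisfies
\begin{equation}\label{xi}
\bar\mu|\nabla\hat a|\,\xi=-2\bar\mu'\bar\delta\tau.
\end{equation}
This is possible because $\tau$ is tangent to the leaves. The field $\p_a^2A$ is supported in $|a|\le\ep$, and it is $O(1/\ep)$ together with its $(t,s)$-derivatives up to order three. So Lemma \ref{Llift} applies. We regard $g$ and $\tilde g$ as functions of $x$ through $\Theta$. The lemma gives
\begin{equation}\label{Y}
\|Y\|_{L^2}+\|Y\|_\delta+\|Y\cdot\nabla\bar\phi\|_*+\ep^{1/2}\|\nabla Y\|_{L^2}+\|\bar\delta(\psi-\tilde g)\|_{L^2}\le C\|\psi\|_*.
\end{equation}
For the last term we also used $|\psi-g|^2\le2\ep\int_{-\ep}^\ep|\p_a(\psi\circ\Theta)|^2da$ on $|a|\le\ep$. We set
$$u=w-Y,\qquad E=\frac12\int\bar\rho|u|^2+\frac12\|\psi\|_*^2,\qquad K=\|u\|_{H^1}+\|\psi\|_*+\|r\|_*.$$

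By \eqref{L2},
$$\p_t(\psi\circ\Theta)=\big((\dot\Theta-B)\cdot\nabla\psi-w\cdot\nabla\bar\phi+c_0\psi+r\big)\circ\Theta.$$
On $|a|\le\ep$ we have $|\dot\Theta-B|\le C\ep$ and $|\p_tm|\le C/\ep$. Hence $\|\p_tg\|_{L^2}\le CK$. The singular part of $\nabla Y$ is supported where $\bar v-\dot\Theta=O(\ep)$. So Lemma \ref{Llift} also gives
\begin{equation}\label{DY}
\|\p_tY+\bar v\cdot\nabla Y\|_{L^2}\le CK.
\end{equation}

{\bf Step 2: the viscous terms.} Since $\nabla\cdot u=0$, we have $\bar\nu\cdot(\nabla u)\bar\nu=-\operatorname{tr}((\nabla u)P)$. Hence
$$D\bar v:Du=\tau\cdot(\nabla u)\bar\nu+\big(D\bar v-\langle(D\bar v)\bar\nu,\bar\nu\rangle I\big):(\nabla u)P.$$
Put $O=\nabla Y-\tilde g\,\xi\otimes\nabla\hat a$, so that $\|O\|_{L^2}\le C\|\psi\|_*$. By \eqref{xi},
$$2\bar\mu DY:Du=-2\bar\mu'\bar\delta\tilde g\big(\tau\cdot(\nabla u)\bar\nu+\bar\nu\cdot(\nabla u)\tau\big)+2\bar\mu O:Du.$$
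Adding, we obtain
\begin{multline*}
2(\bar\mu DY+\bar\mu'\bar\delta\psi D\bar v):Du\\
=2\bar\mu'\bar\delta(\psi-\tilde g)\,\tau\cdot(\nabla u)\bar\nu+2\bar\mu O:Du+\bar\delta(\psi A_1+\tilde gA_2):(\nabla u)P,
\end{multline*}
where the matrices $A_1,A_2$ and their derivatives along the leaves are bounded. We estimate the first term by \eqref{Y}. In the last term we integrate by parts. As $P\nabla\bar\delta=0$, no derivative falls on $\bar\delta$, and the result is at most $C\|\psi\|_*\|u\|_\delta$. Thus
\begin{equation}\label{visc}
\Big|\int(\bar\mu DY+\bar\mu'\bar\delta\psi D\bar v):Du\Big|\le C\|\psi\|_*\|u\|_{H^1}.
\end{equation}

{\bf Step 3: the capillary term.} Write $D_B=\p_t+B\cdot\nabla$ and $\mathcal M=\bar\delta|\nabla\bar\phi|^{-1}P$. By \eqref{res} and \eqref{B}, $D_B\bar\phi=S(\bar\phi)+O(\ep^2)$ in $W^{1,\infty}$ on $\{|\bar\phi|\le2\ep\}$. There we have $\delta_\ep'(\bar\phi)S(\bar\phi)\le0$ by (H1) and (H2), and therefore
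$$D_B\bar\delta\le C,\qquad\big|D_B|\nabla\bar\phi|\big|\le C,\qquad D_B\bar\nu=-P(\nabla B)^{\sf T}\bar\nu+O(\ep^2).$$
The last relation gives $D_BP-(\nabla B)P-P(\nabla B)^{\sf T}=-2P(DB)P+O(\ep^2)$, where $DB$ is the symmetric part of $\nabla B$. Consequently, as symmetric matrices,
$$\mathcal M_1:=D_B\mathcal M+(\nabla\cdot B)\mathcal M-(\nabla B)\mathcal M-\mathcal M(\nabla B)^{\sf T}\le C\mathcal M+CI.$$
Since $\nabla D_B\psi=D_B\nabla\psi+(\nabla B)^{\sf T}\nabla\psi$, we have
$$\frac{d}{dt}b(\psi,\psi)=2b(\psi,D_B\psi)+\sigma\int\mathcal M_1\nabla\psi\cdot\nabla\psi\le2b(\psi,D_B\psi)+C\|\psi\|_*^2.$$
Insert $D_B\psi=-u\cdot\nabla\bar\phi-Y\cdot\nabla\bar\phi+c_0\psi+r$ and use \eqref{Y}. This yields
\begin{equation}\label{cap}
\frac12\frac{d}{dt}b(\psi,\psi)+b(\psi,u\cdot\nabla\bar\phi)\le C\|\psi\|_*K.
\end{equation}
The usual $H^1$-estimate for the transport equation \eqref{L2}, together with \eqref{Y}, gives
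\begin{equation}\label{H1}
\frac{d}{dt}\|\psi\|_{H^1}^2\le C\|\psi\|_*K.
\end{equation}

{\bf Step 4: conclusion.} Take $\zeta=u$ in \eqref{L1}. The function $\p_t\bar\rho+\bar v\cdot\nabla\bar\rho$ is bounded, because $\p_t\bar\phi+\bar v\cdot\nabla\bar\phi=O(\ep)$ on the support of $\bar\delta$. Use \eqref{DY} and \eqref{visc}, and add \eqref{cap} and half of \eqref{H1}. The terms $b(\psi,u\cdot\nabla\bar\phi)$ cancel, and we get
$$\frac{d}{dt}E+2\int\bar\mu|Du|^2\le CE^{1/2}K+\|F\|_{H^{-1}}\|u\|_{H^1}.$$
On the torus $2\|Du\|_{L^2}^2=\|\nabla u\|_{L^2}^2$. Young's inequality and \eqref{Y} finish the proof.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1: the system for the error.} Take $(\bar v_\ep^0,\bar\phi_\ep^0)=(\bar v,\bar\phi)|_{t=0}$. Put $v_\ep=\bar v+w$, $\phi_\ep=\bar\phi+\psi$ and $\Phi(\phi)=S(\phi)(1-|\nabla\phi|)$. We solve \eqref{NS} together with
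\begin{equation}\label{psi}
\p_t\psi+(\bar v+w)\cdot\nabla\psi+w\cdot\nabla\bar\phi=\chi(\hat a)\big(\Phi(\bar\phi+\psi)-\Phi(\bar\phi)\big)-R_3\quad\mbox{on }\Omega.
\end{equation}
Let $\mathcal Z=\|w\|_{H^n}+\|\psi\|_{H^{n+1}}$. As long as $\mathcal Z\le\ep^3$, equation \eqref{psi} implies \eqref{LS} on $\{|\phi_\ep|\le2\ep\}$, and a smooth solution exists and can be continued (Appendix 2). We work on an interval on which $\mathcal Z\le\ep^{M_1}$. The exponent $M_1\ge3$ will be chosen large, independently of $N$.

The capillary force equals $\sigma\nabla\cdot\big(\delta_\ep(\phi)|\nabla\phi|(I-\nu(\phi)\otimes\nu(\phi))\big)$, the divergence of a smooth function of $(\phi,\nabla\phi)$. Hence $(w,\psi)$ satisfies \eqref{L1}, where $F$ is $-R_1$ plus terms that are at least quadratic. By \eqref{res} and the Moser inequalities,
$$\|F\|_{H^{n-1}}\le C\ep^{N-M}+C\ep^{-M}\mathcal Z\big(\|w\|_{H^{n+1}}+\|\p_tw\|_{H^{n-1}}+\|\psi\|_{H^{n+1}}\big).$$
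To estimate $\p_tw$, let $\Pi\zeta=\bar\rho^{-1}(\zeta-\nabla q)$, with $q$ chosen so that $\Pi\zeta$ is divergence-free. Elliptic regularity bounds $\Pi$ on $H^i$ by $C\ep^{-M}$ for $0\le i\le n$. Since $\Pi$ is symmetric in $L^2$, the same holds for $i=-1$. So \eqref{L1} gives
\begin{equation}\label{wt}
\|\p_tw\|_{H^{i-1}}\le C\ep^{-M}\big(\|w\|_{H^{i+1}}+\|\psi\|_{H^{i+1}}+\|F\|_{H^{n-1}}\big),\qquad0\le i\le n.
\end{equation}
For large $M_1$ it follows that
$$\|F\|_{H^{n-1}}\le C\ep^{-M}\mathcal R,\qquad\mathcal R:=\ep^N+\mathcal Z\big(\|w\|_{H^{n+1}}+\|\psi\|_{H^{n+1}}\big).$$

{\bf Step 2: derivatives.} Let $|\beta|=i\le n$. The pair $(\p^\beta w,\p^\beta\psi)$ solves \eqref{L1}, \eqref{L2} with sources $F_\beta,r_\beta$ and with
$$B=v_\ep+\chi(\hat a)S(\phi_\ep)\nu(\phi_\ep).$$
This field satisfies \eqref{B}, since $\|B-\bar B\|_{W^{1,\infty}}\le C\mathcal Z$. Put $\mathcal L_i=\|w\|_{H^i}+\|\psi\|_{H^i}$ for $i\ge1$, and $\mathcal L_0=0$.

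The commutators in the momentum equation have order at most $i+1$ in $(w,\psi)$ and at most $i-1$ in $\p_tw$. With \eqref{wt} we get
$$\|F_\beta\|_{H^{-1}}\le C\ep^{-M}(\mathcal L_i+\mathcal R).$$
The source $r_\beta$ has three parts.
\begin{itemize}
\item Terms $\p_l\bar B\cdot\nabla\p^{\beta'}\psi$ with $|\beta'|=i-1$. Their coefficients are bounded uniformly in $\ep$, so their $\|\cdot\|_*$-norm is at most $C\sum_{|\beta''|=i}\|\p^{\beta''}\psi\|_*+C\ep^{-M}\mathcal L_i$.
\item Linear terms of order at most $i-1$ in $(w,\psi)$. Their $\|\cdot\|_*$-norm is at most $C\ep^{-M}\mathcal L_i$.
\item The residual and the nonlinear terms. The only nonlinear term with $i+1$ derivatives of $\psi$ is $(B-\bar B)\cdot\nabla\p^\beta\psi$, and it has been moved to the left-hand side. By the Moser inequalities the others are at most $C\ep^{-M}\mathcal R$ in $H^1$, and hence in $\|\cdot\|_*$ after enlarging $M$.
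\end{itemize}
Let $E_i=\sum_{|\beta|=i}E(\p^\beta w,\p^\beta\psi)$ and $D_i=\sum_{|\beta|=i}\|\p^\beta w\|_{H^1}^2$. Proposition \ref{lin} gives
$$\frac{d}{dt}E_i+c\ep D_i\le CE_i+C\ep^{-M}\sum_{l<i}(E_l+D_l)+C\ep^{-M}\mathcal R^2.$$
Negative powers of $\ep$ multiply only lower-order and nonlinear terms. Multiply by $\ep^{(M+2)i}$ and sum over $0\le i\le n$. For small $\ep$ the lower-order terms are absorbed. For large $M_1$ so is the nonlinear part of $\mathcal R$. Gronwall's inequality yields
$$\mathcal Z(t)\le C\ep^{-M_2}\big(\mathcal Z(0)+\ep^N\big),$$
with $M_2$ independent of $N$. Take $M_*=M_1+M_2+1$ and $N\ge M_*$. Then $\mathcal Z\le C\ep^{M_1+1}$, which improves the assumed bound. So the solution exists on $[0,T]$ and satisfies $\mathcal Z\le\ep^{M_1}$. Uniqueness is shown in Appendix 2.

{\bf Step 3: the estimates.} We have $V\in\cC^1$, $V_0^\pm=v^\pm\circ\Theta^\circ$ and $\Theta-\Theta^\circ\in\ep\cC^1$. Hence $\bar v-v=O(\ep)$. Its gradient is bounded, and is $O(\ep)$ outside an $O(\ep)$-neighborhood of $\Sigma(t)$. This proves (a).

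For large $M_1$, the equation $c(t,a)+\psi\circ\Theta=0$ has a unique solution $a=a_\ep(t,s)$, which is $O(\ep^2)$ in $C^k(\Sigma_0)$. Then (b) holds with $h_\ep=a_\ep\ell+\eta(t,s,a_\ep)$. Finally, $|\nabla\bar\phi|=\p_ac\,|\nabla\hat a|=e^{\Lambda t}/\ell+O(\ep)$ for $|a|\le3\ep$, which gives (c).
\end{proof}

\section{Instability for the source term of strain type}

We now work in $\R^d$ with $f=0$, and write $x=(x',z)$. The state $v=0$, $\phi=z$ solves \eqref{NS} with either \eqref{LS} or \eqref{strain}. The linearization of \eqref{NS}, \eqref{strain} at this state is
\begin{equation}\label{flat}
\left\{\begin{array}{l}
\rho(H_\ep(z))\p_tw=\nabla\cdot\big(2\mu(H_\ep(z))Dw\big)-\nabla\pi-\sigma\delta_\ep(z)\Delta_{x'}\psi\,e_d,\quad\nabla\cdot w=0,\smallskip\\
\p_t\psi+w_d=z\,\p_zw_d.
\end{array}\right.
\end{equation}
For \eqref{LS} the last equation becomes $\p_t\psi+w_d=-S(z)\p_z\psi$. In that case the energy $\int\rho|w|^2+\sigma\delta_\ep|\nabla_{x'}\psi|^2$ grows at most at the rate $\sup S'$, because $(\delta_\ep S)'\le\delta_\ep\sup S'$. For \eqref{flat} there is in general no bound on the growth rate that is uniform in $\ep$.

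\begin{Thm}\label{inst}
Assume (H1) and
\begin{equation}\label{crit}
\mathcal I:=\int_{-1}^1\frac{3\delta(z)+z\delta'(z)}{\mu(H(z))}\,dz<0.
\end{equation}
Then there are $k,c_*,\ep_0>0$ with the following property. For $0<\ep\le\ep_0$, system \eqref{flat} has a nonzero smooth solution of the form $e^{\lambda t+ikx_1/\ep}$ times an exponentially decaying function of $z$, with $\operatorname{Re}\lambda\ge c_*/\ep$.

For the usual interpolation $\mu(H)=\mu^-+(\mu^+-\mu^-)H$, condition \eqref{crit} holds as soon as $\mu^+/\mu^-$ exceeds a constant depending only on $H$.
\end{Thm}

\begin{proof}
{\bf Step 1: reduction to an eigenvalue problem.} Measure $x$ and $\psi$ in units of $\ep$, $t$ in units of $\ep/\sigma$, and $w$ in units of $\sigma$. Abbreviate $\mu(H(z)),\rho(H(z))$ by $\mu,\rho$. We seek $w=(ik^{-1}W'e_1+We_d)e^{\lambda t+ikx_1}$, and $\psi=\psi(z)e^{\lambda t+ikx_1}$. Testing with fields of the same form eliminates the pressure and gives
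\begin{equation}\label{eig}
(L+\sigma\ep\lambda L_1)W=\delta\psi,\qquad\lambda\psi=-(W-zW'),
\end{equation}
where
$$L=k^{-4}\big((\p_z^2+k^2)\mu(\p_z^2+k^2)-4k^2\p_z\mu\p_z\big),\qquad L_1=k^{-4}(k^2\rho-\p_z\rho\p_z).$$
The operator $L:H^2(\R)\to H^{-2}(\R)$ is symmetric and coercive. For $\ep=0$, problem \eqref{eig} says that $-\lambda$ is an eigenvalue of
$$\mathcal T=(1-z\p_z)L^{-1}\delta\quad\mbox{on }L^2(-1,1).$$

{\bf Step 2: the trace.} The operator $\mathcal T$ maps $L^2(-1,1)$ boundedly into $H^3(-1,1)$, so it is of trace class. The Green function $\Gamma(z,z')$ of $L$ is symmetric and $C^1$. Put $g(z)=\Gamma(z,z)$, so that $\p_1\Gamma(z,z)=g'(z)/2$. Integrating the continuous kernel of $\mathcal T$ over the diagonal, we find
$$\operatorname{tr}\mathcal T=\int\delta\Big(g-\frac z2g'\Big)dz=\frac12\int(3\delta+z\delta')\,g\,dz.$$
The variational characterization of $\Gamma(z,z)$ gives, after rescaling around $z$,
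$$\frac{g(z)}k=\sup_{W\in H^2(\R)}\Big\{2W(0)-\int\mu\Big(z+\frac xk\Big)\big(4W'^2+(W''+W)^2\big)dx\Big\}.$$
This is bounded uniformly in $z$ and $k$. As $k\to\infty$ the coefficient converges boundedly to the constant $\mu(z)$, so the maximizers converge in $H^2$. Hence
$$\frac{g(z)}k\to\frac1{2\pi\mu(z)}\int\frac{d\xi}{(1+\xi^2)^2}=\frac1{4\mu(z)},\qquad\frac{\operatorname{tr}\mathcal T}k\to\frac{\mathcal I}8<0.$$
Fix $k$ with $\operatorname{tr}\mathcal T<0$. By Lidskii's theorem \cite[Chapter VII]{GGK}, the trace is the sum of the eigenvalues. So $\mathcal T$ has an eigenvalue $-\lambda_0$ with $\operatorname{Re}\lambda_0>0$.

{\bf Step 3: inertia.} Choose a closed disc around $\lambda_0$ in $\{\operatorname{Re}\lambda>\operatorname{Re}\lambda_0/2\}$ on which $\lambda+\mathcal T$ is invertible except at the center. On this disc the operators
$$\lambda+(1-z\p_z)(L+\sigma\ep\lambda L_1)^{-1}\delta$$
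are holomorphic in $\lambda$ and Fredholm of index zero. As $\ep\to0$ they converge in norm to $\lambda+\mathcal T$, uniformly on the disc. The operator version of Rouch\'e's theorem \cite[Chapter XI]{GGK} states that the number of points of non-invertibility in the disc, counted with multiplicity, is then constant for small $\ep$. So there is a nontrivial kernel at some $\lambda$ in the disc.

Given $\psi$ in this kernel, define $W$ by the first equation in \eqref{eig}, and extend $\psi$ to $\R$ by the second. Both functions are smooth by bootstrapping. They decay exponentially, because the coefficients are constant for $|z|\ge1$. In the original units the growth rate is at least $\sigma\operatorname{Re}\lambda_0/(2\ep)$.

{\bf Step 4: large viscosity ratios.} For the affine interpolation we have $\p_z\mu=[\mu]\delta$. Put $\vartheta=\p_z\mu/\mu$ and $l=\log(\mu^+/\mu^-)=\int\vartheta\,dz$. An integration by parts gives
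$$[\mu]\,\mathcal I=2l+\int_{-1}^1z\vartheta^2dz.$$
Since $\delta(0)>0$, there is $z_0\in(0,1)$ with $H(-z_0)>0$. For $z\ge-z_0$ we have $0\le\vartheta\le\delta/H(-z_0)\le C$, with $C$ depending only on $H$. The Cauchy--Schwarz inequality on $[-1,-z_0]$ then gives $[\mu]\mathcal I\le2l+C-z_0(l-C)^2$ for large $l$. This is negative when $l$ is large enough.
\end{proof}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix 1: the linearized sharp-interface problem}

Let $\jmath$ be a smooth tangent field on $\Sigma(t)$, let $\mathcal B$ be a first-order differential operator on $\Sigma(t)$ with smooth vector coefficients, and let $c_1$ be a smooth function. A dot denotes the derivative along $X$. Consider
\begin{equation}\label{A1}
\left\{\begin{array}{ll}
\rho^\pm(\p_tw+v\cdot\nabla w+w\cdot\nabla v)-\nabla\cdot\T(w,\pi)=F_1,\quad\nabla\cdot w=F_2&\mbox{in }\Omega^\pm(t),\smallskip\\
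{}[w]=h\jmath,\quad-[\T(w,\pi)\nu]=\sigma(\Delta_\Sigma h)\nu+\mathcal Bh+F_3&\mbox{on }\Sigma(t),\smallskip\\
\dot h=w\cdot\nu+c_1h+F_4&\mbox{on }\Sigma(t).
\end{array}\right.
\end{equation}

\begin{LemA}
Suppose that the data are smooth, up to the interface from each side, and that $\int_\Omega F_2=0$. Then \eqref{A1} has a solution on $[0,T]$ with the same smoothness. If the data vanish on an initial time interval, the solution can be taken to vanish there.
\end{LemA}

\begin{proof}
We impose no initial condition. Extend $\Theta^\circ$ and the coefficients smoothly to $[-t_0,T]$ for a small $t_0>0$. Extend the data so that they vanish near $-t_0$ and $F_2$ keeps mean zero. Let $\mathcal P$ be the Piola transform by $\Theta^\circ$. After subtracting $\mathcal P\nabla\Delta^{-1}(JF_2\circ\Theta^\circ)$, which is continuous and piecewise smooth, we may assume $F_2=0$.

Let $Y$ be given by \eqref{lift} on $a>0$, with $\ep=0$, $\Theta=\Theta^\circ$, $g=h$ and $A=aj|_{a=0}(\nabla_sX)^{-1}\jmath$. Put $Y=0$ in $\Omega^-(t)$. Then $[Y]=h\jmath$ and $\xi=0$. Write $w=Y+\mathcal PW$, where $W$ lies in the divergence-free subspace $\mathcal V_0$ of
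$$\mathcal V=\{W\in H^1(\Omega)\,|\,W_\nu:=W\cdot\nabla a|_{\Sigma_0}\in H^1(\Sigma_0)\}.$$
With $\hat h=|\cN|h$, the weak form of \eqref{A1} is
\begin{gather*}
\mathsf m(\p_tW,\zeta)+\mathsf a(W,\zeta)+\mathsf k(\hat h,\zeta_\nu)=\mathsf l(W,\hat h;\zeta)+\langle\mbox{data},\zeta\rangle\quad(\zeta\in\mathcal V_0),\\
\p_t\hat h=W_\nu+\hat c_1\hat h+\hat F_4.
\end{gather*}
Here $\mathsf m$ is a scalar product on $L^2$, and $\mathsf a$ is the viscous form, which is coercive on $H^1$ modulo $L^2$. The form $\mathsf k(\hat h,u)=\sigma\int_{\Sigma(t)}\nabla_\Sigma(\hat h/|\cN|)\cdot\nabla_\Sigma(u/|\cN|)$ is symmetric, and coercive on $H^1(\Sigma_0)$ modulo $L^2$. Lemma \ref{Llift} and the equation for $\hat h$ give
$$|\mathsf l(W,\hat h;\zeta)|\le C\big(\|W\|_{H^1}\|\zeta\|_{L^2}+\|\hat h\|_{H^1}\|\zeta\|_{H^1}\big).$$
All forms are smooth in $t$, and their time derivatives obey the same upper bounds.

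Apply the Galerkin method to $W$ in $\mathcal V_0$, keeping the equation for $\hat h$ exact and starting from zero at $-t_0$. Differentiate $i$ times in $t$ and test with $\p_t^iW$. In the terms with $\mathsf k$, replace $\p_t^iW_\nu$ by $\p_t^{i+1}\hat h$ plus derivatives of order at most $i$. The leading term is $\frac12\frac d{dt}\mathsf k(\p_t^i\hat h,\p_t^i\hat h)$ up to controlled terms. The commutators $(\p_t^l\mathsf k)(\p_t^{i-l}\hat h,\p_t^{i+1}\hat h)$, $l\ge1$, are integrated by parts in $t$. By induction on $i$ and Gronwall's inequality, $\p_t^iW$ is bounded in $L^2_tH^1$ and $\p_t^i\hat h$ in $L^\infty_tH^1$.

In the limit we obtain a weak solution with $(W,\hat h)\in C^\infty_t(H^1\times H^1)$, which vanishes as long as the data do. The divergence maps $\mathcal V$ onto the $L^2$-functions of mean zero, so there is a pressure $\pi\in C_t^\infty L^2$.

Suppose that $(w,\pi)\in C_t^\infty(H^i\times H^{i-1})$ on each side, for some $i\ge1$. Then $\T\nu\in C_t^\infty H^{i-3/2}$; for $i=1$ this uses $\nabla\cdot\T\in L^2$. The normal component of the stress condition is an elliptic equation for $h$, and it gives $h\in C_t^\infty H^{i+1/2}$. Hence $[w]$ and $w\cdot\nu=\dot h-c_1h-F_4$ lie in $C_t^\infty H^{i+1/2}$. The tangential part of $[\T\nu]$ lies in $C_t^\infty H^{i-1/2}$, and $\nabla\cdot\T\in C_t^\infty H^{i-1}$.

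The stationary two-sided Stokes problem with these prescribed quantities is elliptic, since its variational form is coercive on the fields tangent to $\Sigma$. By elliptic regularity \cite{ADN}, data in these spaces give $(w,\pi)\in H^{i+1}\times H^i$ on each side. The same follows for all time derivatives by differentiating the transformed problem. Induction on $i$ completes the proof.
\end{proof}

\section*{Appendix 2: the coupled system for fixed $\ep$}

Here all constants may depend on $\ep$.

\medskip\noindent{\bf Local existence.} The usual iteration for parabolic--hyperbolic systems applies. For given $w\in L^\infty_tH^n\cap L^2_tH^{n+1}$, \eqref{psi} is a scalar first-order equation whose Hamiltonian is smooth in $(\psi,\nabla\psi)$ while $\psi$ is small in $C^1$. On a short interval it has a solution with
$$\|\psi(t)\|_{H^{n+1}}\le e^{Ct}\Big(\|\psi(0)\|_{H^{n+1}}+C\int_0^t(1+\|w\|_{H^{n+1}})\Big).$$
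The density and viscosity then lie in $L_t^\infty H^{n+1}$, and the capillary stress in $L_t^\infty H^n$. The linear Stokes system with these coefficients and with frozen convection returns a velocity in the original class, with time derivative in $L_t^2H^{n-1}$. On an interval whose length depends only on $\ep$ and the bound for $\mathcal Z(0)$, this map preserves a ball and is a contraction in $L_t^\infty L^2\cap L_t^2H^1$. By the Moser inequalities, higher norms stay finite while $\mathcal Z\le\ep^3$. So smooth data give a smooth solution, which can be continued as long as this bound holds.

\medskip\noindent{\bf Uniqueness.} Let $(v_1,\phi_1)$ and $(v_2,\phi_2)$ be smooth solutions whose velocities, bands and values of $\phi$ on the band agree at time $t_1$. Put $w=v_2-v_1$ and $\psi=\phi_2-\phi_1$. For $t>t_1$ close to $t_1$, on $\{|\phi_1|\le1.9\ep\}$ we have
$$\p_t\psi+B\cdot\nabla\psi+w\cdot\nabla\phi_2=c_2\psi,\qquad B=v_1+S(\phi_1)\frac{\nabla\phi_1+\nabla\phi_2}{|\nabla\phi_1|+|\nabla\phi_2|},$$
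with $c_2$ smooth. Moreover $(\p_t+B\cdot\nabla)\phi_1=S(\phi_1)(1+o(1))$ as $t\to t_1$.

Let $\theta\ge0$ be a cut-off with $r\theta'(r)\le0$, equal to $1$ for $|r|\le1.5\ep$ and to $0$ for $|r|\ge1.9\ep$. Then $(\p_t+B\cdot\nabla)\theta(\phi_1)\le0$. The differences of the densities, viscosities and capillary stresses are supported where $\theta(\phi_1)=1$, and are bounded by $C(|\psi|+|\nabla\psi|)$. So Gronwall's inequality applies to
$$\int\rho(H_\ep(\phi_1))|w|^2+\theta(\phi_1)(\psi^2+|\nabla\psi|^2)$$
and gives $w=0$ near $t_1$. Backward characteristics of \eqref{LS} stay in the band. Hence the two bands coincide, and $\phi_1=\phi_2$ on them. Continuation in $t_1$ gives uniqueness on $[0,T]$.

\end{document}
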